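\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\euc}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fy}{\mathfrak{y}}
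\newcommand{\e}{\varepsilon}
\newcommand{\Wam}{W_{\mathrm{am}}}
\newcommand{\Volume}{d\mathrm{Vol}_\g}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Variational Convergence of Incompatible Elastic Models on Irregular and Random Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuum limit of nearest-neighbor elastic networks on a compact Riemannian manifold of dimension $d\ge2$. Kupferman and Maor found this limit for perfect hexagonal lattices generated by a flat, symmetric connection. We dispense with the connection, the lattice and the uniform non-degeneracy of the simplices. If degenerate simplices only form small clusters, then a subsequence of the energies $\Gamma$-converges to an integral functional whose density vanishes exactly on the orientation-preserving isometries. We identify the limit in two cases. For two-dimensional crystals with an arbitrary field of axes, it is the quasiconvex envelope found by Kupferman and Maor. For the Delaunay network of independent random points, in any dimension, it is almost surely a deterministic isotropic energy, whose density depends neither on the manifold nor on the sampling law.
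\end{abstract}

\tableofcontents

\section{Introduction}

In incompatible elasticity, a pre-stressed body is an oriented $d$-dimensional Riemannian manifold $(\M,\g)$, and a configuration $f:\M\to\R^d$ stores an energy $\int_\M W(df)\,\Volume$. The basic requirement on the density is
\begin{equation}\label{eq:basic}
W(A)=0\qquad\Longleftrightarrow\qquad A\in\SO(\g,\euc),
\end{equation}
where $\SO(\g,\euc)$ is the bundle of orientation-preserving linear isometries into Euclidean space. When $\g$ is curved, this excludes stress-free configurations.

Kupferman and Maor \cite{KM18} obtained such a model as the $\Gamma$-limit of particle systems whose energy consists of a bond term and a signed-volume term. Their particles occupy a perfect hexagonal lattice, generated by a flat, symmetric connection on a disc. The lattice enters their proof in two ways: the triangles are uniformly non-degenerate, and nearby triangles carry almost the same energy density. The lattice also makes the limit anisotropic. They proposed the problem of deriving an isotropic model for amorphous pre-stressed bodies from a random discretization.

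In this paper we prove a convergence theorem that uses neither feature of the lattice. We then solve the amorphous problem for independent random points joined by the Delaunay rule.

\paragraph{Description of main results}
We keep the form of the energy of \cite{KM18}, but allow any dimension, any topology, any growth exponent $p>1$, and potentials that are merely continuous. We call a family of networks \emph{tame} if, roughly, it is a regular triangulation outside clusters whose sizes have bounded moments. Inside the clusters the simplices may be arbitrarily thin, may overlap, and may be missing. Our results are the following.
\begin{enumerate}
\item The energies of every tame family $\Gamma$-converge, along a subsequence, to an integral functional whose density satisfies \eqref{eq:basic} and $W\ge c\dist^p(\cdot,\SO(\g,\euc))$ (Theorem~\ref{thm:main}).
\item In two dimensions, the limit formula of \cite{KM18} holds for crystals with an arbitrary frame of axes (Theorem~\ref{thm:crystal}). In particular, the connection may have torsion, which models distributed dislocations. The convergence theorem of \cite{KM18} is a special case.
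\item For the Delaunay network of $n$ independent random points of $\M$, the energies $\Gamma$-converge almost surely to $\int_\M\Wam(df)\,\Volume$ (Theorem~\ref{thm:amorphous}). The density $\Wam$ is isotropic, satisfies \eqref{eq:basic}, and depends only on the dimension and the potentials.
\end{enumerate}

\paragraph{Comparison with previous results}
The non-Euclidean discrete-to-continuum results closest to ours are \cite{KM18} and the work of Lewicka and Ochoa \cite{LO15}. Both concern perfect lattices.

In Euclidean space, Alicandro, Cicalese and Gloria \cite{ACG11} derived nonlinear elasticity from stationary point sets with a minimal separation and no large gaps, and Gloria and Penrose \cite{GP13} showed that random parking gives an isotropic example. Independent points violate both hypotheses. Nonconvex energies with degenerate weights were treated under moment conditions in \cite{NSS17,RR21}, and \cite{NSS17} lists lattices with degenerate geometry as an open problem. Braides and Caroccia \cite{BC23}, following \cite{BP22}, treated scalar quadratic finite-range energies on planar Poisson clouds. From these two works we take the use of percolation to view the body as a perforated domain.

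Three further difficulties arise here. On a curved manifold there is no stationarity, and for $d\ge3$ the Delaunay complex need not be a triangulation \cite{BDGM18}. On thin simplices the volume term is not controlled by the bond term, which obstructs truncation arguments. Finally, \eqref{eq:basic} calls for a rigidity estimate, whose constant degenerates with the simplices.

We therefore extend configurations across the clusters while controlling the distance to rotations. The extension loses integrability. We recover the loss when changing boundary values, using a slicing idea of Fonseca and Mal\'y \cite{FM97}. A pigeonhole argument over scales then reduces the limit to problems on small boxes, in which the curvature is negligible.

\paragraph{Structure of the paper}
Section~\ref{sec:holes} contains the extension lemma, and Section~\ref{sec:model} the discrete model. The general convergence theorem is proved in Section~\ref{sec:gamma}. Crystalline and amorphous bodies are treated in Section~\ref{sec:ident}. Section~\ref{sec:discussion} discusses the hypotheses.

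\section{Holes and Sobolev extensions}\label{sec:holes}

Throughout, $d\ge2$ and $1<p<\infty$. A \emph{well} is a set $\Sigma=\SO(d)G$, with $G$ in a fixed compact subset of $\mathrm{GL}^+(d)$. We use the geometric rigidity estimate of \cite{FJM02} (see \cite{CS06} for $q\neq2$). If $O$ is a ball or a cube, $1<q<\infty$, $F\in W^{1,q}(O;\R^d)$ and $A=\fint_O\nabla F$, then
\begin{equation}\label{eq:FJM}
\fint_O|\nabla F-A|^q+\dist^q(A,\Sigma)\le C\fint_O\dist^q(\nabla F,\Sigma).
\end{equation}

Let $\B\subset\R^d$ be compact and let $\lambda>0$. To each connected component of the closed $4\lambda$-neighborhood of $\B$, add the bounded components of its complement. Any two of the resulting sets are nested or disjoint. The maximal ones are the \emph{holes of $\B$ at scale $\lambda$}. They are compact, disjoint and finitely many. The \emph{collar} of a hole $H$ is $H^\natural=\{x:\dist(x,\partial H)<3\lambda\}$.

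\begin{lemma}\label{lem:holes}
The boundary of a hole $H$ is connected, its collar does not meet $\B$, and
\begin{equation}\label{eq:fat}
|H\cap B(x,9\lambda)|\ge|B(0,\lambda)|\qquad\text{for all }x\in H.
\end{equation}
The number of collars containing a given point is bounded in terms of $d$.
\end{lemma}

\begin{proof}
Both $H$ and its complement are connected, so $\partial H$ is connected by the unicoherence of $\R^d$. Each point of $\partial H$ is at distance $4\lambda$ from $\B$, and lies on a closed ball of radius $4\lambda$ contained in $H$. This gives \eqref{eq:fat} whenever $B(x,\lambda)\not\subset H$, and the other case is trivial. The last claim follows because these balls are disjoint for distinct holes.
\end{proof}

\begin{lemma}\label{lem:ext}
Set $k=(2d+1)p$. For every $F\in W^{1,p}(H^\natural;\R^d)$ there is a $W^{1,p}$ map $\tilde F$ on $H\cup H^\natural$, equal to $F$ outside $H$ and within distance $\lambda$ of $\partial H$, such that for every well $\Sigma$,
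\[
\int_H\dist^p(\nabla\tilde F,\Sigma)\le C\Big(\frac{\diam H}{\lambda}\Big)^k\int_{H^\natural}\dist^p(\nabla F,\Sigma).
\]
\end{lemma}

\begin{proof}
Take $\lambda=1$, and put $\Delta=\diam H$ and $\xi=\|\dist(\nabla F,\Sigma)\|_{L^p(H^\natural)}$. Let $Y$ be a maximal $1$-separated subset of $\partial H$, so that $\#Y\le C\Delta^d$. For $y\in Y$, let $\rho_y$ be the affine map with the same mean and the same mean gradient as $F$ on $B(y,3)$. By \eqref{eq:FJM} and Poincar\'e's inequality,
\[
\|F-\rho_y\|_{W^{1,p}(B(y,3))}+\dist(\nabla\rho_y,\Sigma)\le C\xi .
\]
If $|y-y'|<2$, a comparison on $B(y,1)$ gives $\|\rho_y-\rho_{y'}\|_{W^{1,\infty}(H^\natural)}\le C\Delta\xi$. Since $\partial H$ is connected, any two points of $Y$ are joined by a chain of such pairs. Fix $y_0\in Y$. The balls $B(y,3)$ cover $\{\dist(\cdot,\partial H)\le2\}$, so on this set the $W^{1,p}$ norm of $F-\rho_{y_0}$ is at most $C\Delta^{2d+1}\xi$. In $H$, set
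\[
\tilde F=\rho_{y_0}+\chi\,(F-\rho_{y_0}),\qquad \chi=\min\{1,(2-\dist(\cdot,\partial H))_+\}.\qedhere
\]
\end{proof}

\section{Discrete elastic model}\label{sec:model}

Let $(\M,\g)$ be a compact, connected, oriented Riemannian $d$-manifold with smooth, possibly empty, boundary. We regard it as a domain in a Riemannian manifold $\N$ without boundary.

\subsection{Discrete energies}

A \emph{cell} is a tuple $T=(v_0,\dots,v_d)$ of points of $\N$, together with rest lengths $\ell_{ij}>0$, a signed rest volume $\nu\ne0$, and weights $\mu_{ij},\mu\ge0$. Its energy is
\begin{equation}\label{eq:ET}
\begin{split}
E_T(f)={}&\sum_{i<j}\mu_{ij}\,\Phi\Big(\frac{|f(v_j)-f(v_i)|}{\ell_{ij}}\Big)\\
&+\mu\,\Psi\Big(\frac{\det(f(v_1)-f(v_0),\dots,f(v_d)-f(v_0))}{d!\,\nu}\Big).
\end{split}
\end{equation}
The potentials $\Phi$ and $\Psi$ are continuous and non-negative. For some $\alpha,C>0$ and $0\le s\le p/d$, they satisfy
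\begin{equation}\label{eq:pot}
\begin{gathered}
\alpha|r-1|^p\le\Phi(r)\le C(1+r^p),\qquad \Psi(a)\le C(1+|a|^s),\\
\Phi(1)=\Psi(1)=0<\Psi(-1).
\end{gathered}
\end{equation}
The potentials of \cite{KM18} satisfy this with $p=2$ and $s=2/d$. A simplex in an oriented Euclidean space has natural \emph{flat data}: $\ell_{ij}$ are its edge lengths, $\nu$ is its signed volume, and
\begin{equation}\label{eq:weights}
\mu=|\nu|,\qquad \mu_{ij}=\mu\,\ell_{ij}\Big/\sum_{i'<j'}\ell_{i'j'}.
\end{equation}

A \emph{network} is a finite family of cells with distinct vertex sets. Let $\K_\e$ be networks, indexed by a sequence $\e\to0$. The body consists of a subfamily $\K_\e^\M$, whose set of vertices $V_\e$ lies in $\M$. We assume that, for each compact subset of the interior of $\M$, it eventually contains all cells with a vertex in that subset. The energy of $f:V_\e\to\R^d$ is
\[
\E_\e(f)=\sum_{T\in\K_\e^\M}E_T(f).
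\]
We write $\bar f(x)$ for the value of $f$ at a vertex nearest to $x$. We say that $f_\e\to f$ if $\bar f_\e\to f$ in measure on $\M$.

\subsection{Tame networks}

Fix finitely many oriented charts of $\N$, each defined near $[-1,2]^d$, such that the cubes $U=(0,1)^d$ cover $\M$. In a chart we identify a small cell with the convex hull of its vertices, and consider only cells that meet $U^*=(-1,2)^d$. A cell is \emph{$(L,\kappa)$-regular} if it has diameter at most $L\e$ and contains a ball of radius $\kappa\e$.

\begin{definition}
The family $\K_\e$ is \emph{tame} if, for some such atlas, the following hold.
\begin{enumerate}
\item[(T1)] The largest diameter of a cell tends to zero. For some constant $K$, all cells satisfy
\[
\ell_{ij}\ge\frac{\dist_\g(v_i,v_j)}K,\qquad \mu_{ij},\mu\le K(\diam T)^d,\qquad \mu\le K|\nu|^s(\diam T)^{d(1-s)}.
\]
\item[(T2)] For all $L,\kappa$, the ratios between the data of an $(L,\kappa)$-regular cell and the flat data of $(T,\g_{v_0})$ tend to $1$, uniformly as $\e\to0$.
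\item[(T3)] In each chart, for every integer $m\ge1$ there are $L\ge1$, $\kappa>0$ and compact sets $\B_\e$ with two properties. First, for small $\e$, the cells not contained in $\B_\e$ are $(L,\kappa)$-regular, cover $U^*\setminus\B_\e$, and intersect only in common faces. Second, the holes $H$ of $\B_\e$ at scale $L\e$ satisfy
\begin{equation}\label{eq:T3}
\limsup_{\e\to0}\ \e^d\sum_{H\cap Q\ne\emptyset}D_H^m\le\frac{|Q|}m\qquad\text{for every cube }Q\subset U^*,
\end{equation}
where $D_H=\e^{-1}\diam H+\#\{\text{vertices in }H\}$.
\end{enumerate}
\end{definition}

Uniformly regular triangulations satisfy (T3) with $\B_\e=\emptyset$.

\subsection{Extension of discrete configurations}

We now work in one chart of a tame family. Fix exponents with
\[
1<q<p<\bar q,\qquad (d-1)\bar q<dq .
\]
Fix also a large $m$, depending only on $d$ and $p$, and the corresponding objects in (T3). Put $\lambda=L\e$ and $m_1=m-d$. Constants may depend on these choices, but not on $\e$. Let $D=D_H$ on each hole $H$, and $D=1$ elsewhere. Since $|H|\le\e^dD_H^d$,
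\begin{equation}\label{eq:mom}
\limsup_{\e\to0}\fint_QD^{m_1}\le2\qquad\text{for every cube }Q\subset U^*.
\end{equation}
We take $m$ so large that all powers of $D$ below have exponent at most $m_1$. By \eqref{eq:T3}, the diameters of the holes meeting $U^*$ tend to zero.

Let $a_T$ be the barycenter of $T$, and set $E(u;O)=\sum_{a_T\in O}E_T(u)$. A cell is \emph{free} if it is not contained in a hole. Free cells are regular. Given values $u$ at the vertices, interpolate them affinely on the cells not contained in $\B_\e$, and apply Lemma~\ref{lem:ext} in each hole. We call the result $\tilde u$. On every free cell, $\tilde u$ is the affine interpolation of $u$, because each point of such a cell that lies in a hole is within distance $\lambda$ of its boundary.

By (T1) and \eqref{eq:pot}, the restriction of a Lipschitz map $v$ to the vertices satisfies
\begin{equation}\label{eq:cellup}
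E_T(v)\le C(\diam T)^d\big(1+\sup\nolimits_T|\nabla v|^p\big),
\end{equation}
with $C$ independent of $m$. We write $\Sigma_x=\SO(\g_x,\euc)$.

\begin{lemma}\label{lem:bounds}
\begin{enumerate}
\item For every measurable $h\ge0$,
\begin{equation}\label{eq:sum}
\sum_T(\diam T)^d\inf_{B(a_T,9\lambda)}h\le C\int D^kh .
\end{equation}
In particular, if $O^+$ is the $9\lambda$-neighborhood of a set $O$, then
\begin{equation}\label{eq:up}
E(v;O)\le C(1+\Lip(v)^p)\int_{O^+}D^k.
\end{equation}
\item For cubes $O_1\Subset O\Subset U^*$, a point $x_0\in O$, and small $\e$,
\begin{equation}\label{eq:low}
\int_{O_1}D^{-k}\dist^p(\nabla\tilde u,\Sigma_{x_0})\le CE(u;O)+C\big((\diam O)^p+o(1)\big)|O|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Free cells have disjoint interiors and satisfy $(\diam T)^d\le C|T|$. For a hole $H$, counting vertex sets gives
\begin{equation}\label{eq:holesum}
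\sum_{T\subset H}(\diam T)^d\le\e^dD_H^{2d+1}.
\end{equation}
Moreover, by \eqref{eq:fat}, the infimum in \eqref{eq:sum} is at most $C\e^{-d}\int_Hh$ when $T\subset H$. This proves the first part. The second follows from Lemma~\ref{lem:simplex}, Lemma~\ref{lem:ext} and the bounded overlap of the collars, since the wells $\Sigma_x$ depend on $x$ in a Lipschitz manner.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $O\Subset U^*$ be an open cube and let $E(u_\e;O)$ be bounded. Then $\nabla\tilde u_\e$ is bounded in $L^q_{\rm loc}(O)$, and $\bar u_\e-\tilde u_\e\to0$ locally in measure. Moreover, if $r_\e/\e\to\infty$, the set of points of $O$ with no vertex within distance $r_\e$ has measure tending to zero.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:low}, \eqref{eq:mom} and H\"older's inequality:
\begin{equation}\label{eq:holder}
\fint|h|^q\le\Big(\fint D^{-k}|h|^p\Big)^{q/p}\Big(\fint D^{kq/(p-q)}\Big)^{1-q/p}.
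\end{equation}
Let $\tilde u'_\e$ be the extension obtained from (T3) with some $m'\ge m$. Its gradient is bounded in $L^q_{\rm loc}$ too. It agrees with $\tilde u_\e$ outside the two families of holes, hence on a set of asymptotic density at least $1/3$ in every cube. By Poincar\'e's inequality and Rellich's theorem, $\tilde u_\e-\tilde u_\e'\to0$ in $L^q_{\rm loc}$.

For $C_0$ depending only on $\g$, the $C_0L'\e$-neighborhood of the holes for $m'$ has asymptotic density at most $C/m'$, with $C$ independent of $m'$. If $C_0$ is large and $x$ lies outside this neighborhood, the segment from $x$ to its nearest vertex has length $O(\e)$ and meets only free cells. Hence
\[
|\bar u_\e(x)-\tilde u_\e'(x)|\le C'\e\fint_{B(x,C'\e)}|\nabla\tilde u_\e'|,
\]
where $C'$ depends on $m'$. The right-hand side tends to zero in $L^1_{\rm loc}$. Letting $m'\to\infty$ proves the remaining claims.
\end{proof}

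\section{$\Gamma$-convergence}\label{sec:gamma}

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Let $\K_\e$ be tame. Along a subsequence, $\E_\e$ $\Gamma$-converges, with respect to convergence in measure, to
\[
\F(f)=\begin{cases}\int_\M W(df)\,\Volume& f\in W^{1,p}(\M;\R^d),\\ \infty&\text{otherwise.}\end{cases}
\]
The density $W:T^*\M\otimes\R^d\to[0,\infty)$ is measurable. On each fiber it is continuous, quasiconvex and frame-indifferent. For some $c>0$,
\begin{equation}\label{eq:Wbounds}
c\dist^p(A,\SO(\g,\euc))\le W(A)\le\max_{|e|_\g=1}\Phi(|Ae|)+\Psi(\det A).
\end{equation}
In particular, \eqref{eq:basic} holds.
\end{theorem}

\begin{proposition}[Convergence of minimizers]\label{prop:min}
Sequences of bounded energy are precompact in measure, modulo translations. Along any sequence for which the conclusion of Theorem~\ref{thm:main} holds, $\inf\E_\e\to\min\F$, and limits of approximate minimizers minimize $\F$. If $\g$ is not flat, then $\min\F>0$.
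\end{proposition}

\subsection{Box energies}

A function $\phi$ on the vertices is \emph{admissible} for a cube $Q$ if it vanishes at the vertices of every cell not contained in the interior of $Q$. Define
\[
J_\e(A,Q)=\inf\{E(Ax+\phi;Q):\ \phi\text{ admissible for }Q\}.
\]
If $Q$ is partitioned into half-open cubes $Q_i$, adding admissible functions shows that
\begin{equation}\label{eq:subadd}
J_\e(A,Q)\le\sum_iJ_\e(A,Q_i).
\end{equation}
The \emph{$r$-grid} consists of the cubes $r(z+[0,1)^d)$, $z\in\Z^d$. For $x\in U$, set $w_{\e,r}(x,A)=J_\e(A,Q)/|Q|$, where $Q$ is the cube of the $r$-grid that contains $x$. Let $\A$ be a countable dense set of matrices, invariant under left multiplication by rational rotations.

\begin{definition}
A function $w:U\times\A\to[0,\infty)$ is a \emph{limit density} if there are scales $r_\e\to0$, with $r_\e/\e\to\infty$, such that $w_{\e,2^jr_\e}(\cdot,A)\to w(\cdot,A)$ in measure for every integer $j\ge0$ and every $A\in\A$.
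\end{definition}

By \eqref{eq:up} and \eqref{eq:mom}, these functions are bounded in $L^2(U)$. The convergence therefore holds in $L^1(U)$.

\begin{lemma}\label{lem:exist}
A limit density exists along a subsequence. Moreover, $w$ is a limit density for the whole family if
\begin{equation}\label{eq:micro}
\lim_{j\to\infty}\limsup_{\e\to0}\int_U\min\{1,|w_{\e,2^j\e}(x,A)-w(x,A)|\}\,dx=0\qquad\text{for all }A\in\A.
\end{equation}
\end{lemma}

\begin{proof}
Along a subsequence, $w_{\e,2^{-j}}(\cdot,A)$ converges for all $j$ and $A\in\A$. Call the limit $w_j(\cdot,A)$. By \eqref{eq:up}, \eqref{eq:mom} and \eqref{eq:subadd}, $w_j(\cdot,A)$ is a bounded submartingale for the dyadic filtration. It therefore converges in $L^1$ to some $w(\cdot,A)$. Take $r_\e=2^{-N_\e}$, with $N_\e\to\infty$ slowly. Under \eqref{eq:micro}, take instead $r_\e=2^{N_\e}\e$, again with $N_\e\to\infty$ slowly.
\end{proof}

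Up to a null set, $\M$ is a disjoint union of open subsets $\mathcal O_i$ of its interior, each contained in the cube $U$ of one chart. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:exist} and the next statement.

\begin{proposition}\label{prop:criterion}
Suppose that a limit density $w$ exists in each chart. Then $w$ extends continuously to all matrices. The conclusion of Theorem~\ref{thm:main} holds for the whole family, with $W=w/\sqrt{\det\g}$ on each $\mathcal O_i$.
\end{proposition}

\subsection{Properties of the limit density}

\begin{lemma}\label{lem:recovery}
For every open cube $O\subset U$ and $A\in\A$, there are $\phi_\e$ admissible for $O$ such that $\bar\phi_\e\to0$ in measure and
\[
\limsup_{\e\to0}E(Ax+\phi_\e;O)\le\int_Ow(x,A)\,dx .
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge2$. Among the cubes of the $r_\e$-grid contained in $O$, omit every $N$-th layer. Let $\phi_\e$ be the sum of almost optimal admissible functions for the other cubes. By \eqref{eq:up}, \eqref{eq:mom} and the Cauchy--Schwarz inequality, the energy is at most $\int_Ow(x,A)+C(1+|A|^p)N^{-1/2}+o(1)$.

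By Lemma~\ref{lem:compact}, $\bar\phi_\e$ is precompact in measure modulo constants. Up to a set of vanishing measure, it is zero on the omitted layers, which have asymptotic density $1/N$ in every subcube of $O$. Hence $\bar\phi_\e\to0$. Now let $N\to\infty$ by a diagonal argument.
\end{proof}

\begin{lemma}\label{lem:w}
For almost every $x$, the function $w(x,\cdot)$ extends to a quasiconvex, frame-indifferent function. It is continuous on bounded sets, uniformly in $x$, and $w/\sqrt{\det\g}$ satisfies \eqref{eq:Wbounds}.
\end{lemma}

\begin{proof}
\emph{Continuity and quasiconvexity.} Let $P=[0,1)^d$ and $A\in\A$. Let $b$ be Lipschitz and equal to $Ax$ outside a compact subset of the interior of $P$. Suppose that $\nabla b=A_i\in\A$ near the closure of each of finitely many disjoint dyadic cubes $P_i\subset P$. We claim that almost everywhere,
\begin{equation}\label{eq:comp}
w(x,A)\le\sum_i|P_i|\,w(x,A_i)+C(1+\Lip(b)^p)\Big|P\setminus\bigcup_iP_i\Big|^{1/2}.
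\end{equation}
We may assume that all $P_i$ have side $2^{-j}$. In each cube $Q$ of the $2^jr_\e$-grid place a rescaled copy of $b$. Add almost optimal admissible functions in the subcubes $Q_i$ that correspond to the $P_i$. If the cells meeting $Q$ have diameters at most $cr_\e$, for a small $c=c(b)$, this gives
\[
J_\e(A,Q)\le\sum_iJ_\e(A_i,Q_i)+C(1+\Lip(b)^p)\int_{(Q\setminus\bigcup Q_i)^+}D^k .
\]
Each of the remaining cubes meets a hole with $D_H\ge cr_\e/\e$, so $\fint_{2Q}D^{d+1}\ge c'r_\e/\e$ by \eqref{eq:fat}. By \eqref{eq:mom}, their total measure tends to zero. Sum over the cubes $Q$ in a fixed cube $O$, apply the Cauchy--Schwarz inequality to the last term, and let $\e\to0$. We obtain \eqref{eq:comp} integrated over $O$, which proves the claim. After rounding $\Lip(b)$ up to an integer, only countably many inequalities are involved, so one null set serves for all.

If $A,A'\in\A$ and $|A-A'|\le\sigma<1/4$, take $b=Ax+\chi\,(A'-A)x$, where $\chi$ is a cut-off across a boundary layer of width about $\sigma$. Then \eqref{eq:comp} gives $w(x,A)\le w(x,A')+C(1+|A|^p)\sigma^{1/2}$. This proves continuity. Quasiconvexity follows from \eqref{eq:comp}, with $b$ obtained by applying Lemma~\ref{lem:approx} to $Ax+\varphi$, where $\varphi\in C_c^\infty((0,1)^d;\R^d)$. Frame indifference holds for $J_\e$, and rational rotations are dense in $\SO(d)$.

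\emph{Upper bound.} For cubes $O_1\Subset O$ we have $\int_{O_1}w(x,A)\le\limsup E(Ax;O)$. Use (T3) with an arbitrary $m'\ge m$. By \eqref{eq:cellup}, \eqref{eq:holesum} and \eqref{eq:T3}, the cells inside holes contribute at most $C(1+|A|^p)|O|/m'+o(1)$, with $C$ independent of $m'$. By (T2), the other cells contribute at most the integral over $O$ of the right-hand side of \eqref{eq:Wbounds}, plus $o(1)$. Let $m'\to\infty$ and use Lebesgue's differentiation theorem.

\emph{Lower bound.} Let $O$ be a cube centered at $x_0$, and let $O_1$ be the concentric cube of half the side. Take $u_\e=Ax+\phi_\e$ as in Lemma~\ref{lem:recovery}. By Lemma~\ref{lem:compact}, $\tilde u_\e\rightharpoonup Ax$ in $W^{1,q}(O_1)$. Then \eqref{eq:FJM}, \eqref{eq:holder} and \eqref{eq:low} give
\[
\dist^p(A,\Sigma_{x_0})\le C\liminf_{\e\to0}\Big(\fint_{O_1}\dist^q(\nabla\tilde u_\e,\Sigma_{x_0})\Big)^{p/q}\le C\fint_Ow(x,A)\,dx+C(\diam O)^p.
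\]
Shrink $O$ to a Lebesgue point $x_0$.
\end{proof}

\subsection{Changing boundary values}

The next lemma is the main step. It allows concentration of energy, and makes no assumption on the values of $u$ deep inside the holes.

\begin{lemma}\label{lem:glue}
For all $M,\theta>0$ there are $\delta,R_0>0$ with the following property. Let $Q$ be a cube of side $R\lambda$, with $R\ge R_0$ and $2Q\Subset U^*$, and let $|A|\le M$. If
\begin{gather}
\fint_{2Q}D^{m_1}+\fint_QD^{-k}|\nabla\tilde u|^p\le M,\label{eq:g1}\\
\inf_{c\in\R^d}\fint_Q|\tilde u-Ax-c|\le\delta R\lambda,\label{eq:g2}
\end{gather}
then $J_\e(A,Q)\le E(u;Q)+\theta|Q|$.
\end{lemma}

\begin{proof}
Rescale so that $\lambda=1$, and translate so that $c=0$ and $Q=\{\|x\|<R/2\}$, where $\|\cdot\|$ is the maximum norm. Constants may depend on $M$. Put
\[
\psi=\tilde u-Ax,\qquad \tau=R^\gamma,\qquad \gamma=\frac1{2(p(d+1)+k+1)}.
\]
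By \eqref{eq:fat} and \eqref{eq:g1}, every hole meeting $\frac32Q$ has $D_H^{m_1}\le CR^d$. We take $m_1>d/\gamma$. For large $R$, the function $D$ is then at most $\tau/10$ on $\frac32Q$, and so are the diameters of the holes and cells meeting this cube. We shall choose a small $\sigma$, then $\eta\le\sigma/10$, then $\delta=\eta^{d+1}$, and finally $R_0$.

\emph{Step 1: the cut.} Let $h=1_Q(D^{-k}|\nabla\psi|^p+|\nabla\psi|^q)$. By \eqref{eq:g1} and \eqref{eq:holder}, $\int h\le CR^d$. Apply the weak-type maximal inequality to the image of $h\,dx$ under $\|\cdot\|$. It yields $r_*\in(R/2-2\sigma R,\,R/2-\sigma R)$ such that
\begin{equation}\label{eq:slice}
\int_{Z(t)}h\le C_\sigma\,tR^{d-1}\quad\text{for all }t>0,\qquad Z(t)=\{x:|\|x\|-r_*|<t\}.
\end{equation}
Define
\[
t(x)=\max\{\tau,\|x\|-r_*\},\qquad v(x)=\fint_{B(x,t(x))}\psi .
\]
Let $\zeta$ be a cut-off with $|\nabla\zeta|\le C/(\eta R)$, equal to $1$ for $\|x\|\le r_*+\eta R/2$ and to $0$ for $\|x\|\ge r_*+\eta R$. A vertex is \emph{inner} if it lies in $\{\|x\|\le r_*\}$ or in a hole meeting this set. Otherwise it is \emph{outer}. Set
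\[
u'=u\ \text{ at inner vertices},\qquad u'=Ax+\zeta v\ \text{ at outer vertices}.
\]
For large $R$, $u'-Ax$ is admissible for $Q$. The cells with only inner vertices contribute at most $E(u;Q)$ to $E(u';Q)$. We estimate the other cells.

\emph{Step 2: cells with only outer vertices.} Since $t$ is $1$-Lipschitz, $|\nabla v(x)|\le2\fint_{B(x,t(x))}|\nabla\psi|$. On the support of $\nabla\zeta$ we have $t(x)\ge\eta R/2$, so \eqref{eq:g2} gives $|v||\nabla\zeta|\le C\delta\eta^{-d-1}=C$. Define
\[
\G(y)=\fint_{B(y,2t(y))}|\nabla\psi|\quad\text{if }r_*-\tau<\|y\|<r_*+2\eta R,\qquad \G(y)=0\quad\text{otherwise}.
\]
For a cell $T$ of this kind and $y\in B(a_T,9)$, we have $\sup_T|\nabla(\zeta v)|\le C(1+\G(y))$. By \eqref{eq:cellup} and \eqref{eq:sum}, these cells contribute at most
\begin{equation}\label{eq:outer}
C\int_{\{r_*-\tau<\|y\|<R/2+9\}}D^k+C\int D^k\G^p .
\end{equation}
For large $R$, the first term is at most $C\sigma^{1/2}R^d$.

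For the second, consider the shell $\{t\le t(y)<2t\}$, where $t=2^i\tau\le2\eta R$. There, $\G$ is bounded by $Ct^{-d}1_{B(0,4t)}*(1_{Q\cap Z(6t)}|\nabla\psi|)$. By Young's inequality and \eqref{eq:slice}, the integral of $\G^{\bar q}$ over the shell is at most
\[
C_\sigma\,t^{d-d\bar q/q}(tR^{d-1})^{\bar q/q}=C_\sigma R^d(t/R)^\beta,\qquad \beta=d-(d-1)\bar q/q>0 .
\]
Summing over the shells gives $\int\G^{\bar q}\le C_\sigma\eta^\beta R^d$. By H\"older's inequality and \eqref{eq:g1}, the second term in \eqref{eq:outer} is at most $C_\sigma\eta^{\beta p/\bar q}R^d$.

\emph{Step 3: cells with vertices of both kinds.} All vertices in a given hole are of the same kind, so such a cell $T$ is free. It lies in $Z(\tau)$, where $\zeta=1$ and $t(x)=\tau$. At an inner vertex $x$ of $T$, the value of $u'-Ax$ is $\psi(x)$. At an outer vertex $x$, it is the mean of $\psi$ over $B(x,\tau)$, a ball containing $T$. Recall that $\psi$ is affine on $T$ and that $|T|\ge c$. By Poincar\'e's inequality, both kinds of values differ from $\fint_T\psi$ by at most $C\tau\int_{B(a_T,2\tau)}|\nabla\psi|$. Hence
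\[
E_T(u')\le C+C\tau^{p+d(p-1)}\int_{B(a_T,2\tau)}|\nabla\psi|^p .
\]
There are at most $C\tau R^{d-1}$ such cells. The balls lie in $Z(3\tau)$ and overlap at most $C\tau^d$ times. Using $D\le\tau$ and \eqref{eq:slice}, we bound the total contribution by
\[
C_\sigma\,\tau^{p(d+1)+k+1}R^{d-1}=C_\sigma R^{d-1/2}.
\]

Altogether,
\[
J_\e(A,Q)\le E(u;Q)+\big(C\sigma^{1/2}+C_\sigma\eta^{\beta p/\bar q}+C_\sigma R^{-1/2}\big)|Q|,
\]
and the parameters can be chosen in the stated order.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

The properties of $W$ were established in Lemma~\ref{lem:w}. It remains to prove the two $\Gamma$-convergence inequalities.

\begin{proposition}[Lower bound]
If $f_\e\to f$, then $\liminf\E_\e(f_\e)\ge\F(f)$.
\end{proposition}

\begin{proof}
We may assume that $\E_\e(f_\e)$ converges to a finite limit. Let $O_1\Subset O_2\Subset O\Subset\mathcal O_i$ be cubes. It suffices to show, along a subsequence, that $f\in W^{1,p}(O_1)$ and
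\begin{equation}\label{eq:locallb}
\liminf_{\e\to0}E(f_\e;O)\ge\int_{O_1}w(x,\nabla f)\,dx .
\end{equation}
Indeed, we can then exhaust $\M$ by finitely many cubes with disjoint closures, and \eqref{eq:Wbounds} gives $df\in L^p(\M)$. By Lemma~\ref{lem:compact}, $\tilde f_\e\rightharpoonup f$ in $W^{1,q}(O_2)$.

\emph{Step 1: a scale at which $\tilde f_\e$ is almost affine.} Let $G_\e=1_{O_2}\nabla\tilde f_\e$, and let $P_j$ denote averaging over the cubes of the $2^jr_\e$-grid. Along a subsequence, $\|P_jG_\e\|_q$ converges for each $j$. The limits are non-increasing in $j$, hence convergent. Since
\[
\|P_{2j}G_\e\|_q\le\|\tfrac12(P_jG_\e+P_{2j}G_\e)\|_q\le\|P_jG_\e\|_q,
\]
the uniform convexity of $L^q$ gives $\lim_j\limsup_\e\|P_jG_\e-P_{2j}G_\e\|_q=0$. We can therefore choose $j=j_\e\to\infty$ so slowly that, with $\rho=4^jr_\e$,
\[
\rho\to0,\qquad \|P_jG_\e-P_{2j}G_\e\|_q\to0,\qquad w_{\e,\rho}(\cdot,A)\to w(\cdot,A)\ \text{in }L^1\ \text{for all }A\in\A .
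\]
Put $A_\e=P_{2j}G_\e$. On each cube of the $\rho$-grid contained in $O_2$, let $\ell_\e$ be the affine map with gradient $A_\e$ and the same mean as $\tilde f_\e$. Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:affine}
\|\tilde f_\e-\ell_\e\|_{L^q}=o(\rho)
\end{equation}
on the union of these cubes.

Mollify $\tilde f_\e$ at scale $t_\e\rho$, where $t_\e\to0$ slowly. The resulting maps $z_\e$ converge weakly to $f$ in $W^{1,q}(O_1)$, and \eqref{eq:affine} gives $\nabla z_\e-A_\e\to0$ in measure. Along a subsequence, $\nabla z_\e$ and $A_\e$ thus generate the same Young measure $\fy_x$.

\emph{Step 2: comparison with box energies.} Fix $\theta>0$ and large $M$ and $N$. Take $\delta$ from Lemma~\ref{lem:glue}. Call a cube $Q$ of the $\rho$-grid that meets $O_1$ \emph{good} if it satisfies \eqref{eq:g1} for $u=f_\e$, and
\[
|A_\e|\le M-1\ \text{on }Q,\qquad \fint_Q|\tilde f_\e-\ell_\e|\le\delta\rho/2 .
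\]
By \eqref{eq:mom}, \eqref{eq:low} and \eqref{eq:affine}, the other cubes meeting $O_1$ have total measure at most $C/M+o(1)$.

On each good cube, approximate $A_\e$ by a matrix $A_Q$ from a fixed finite subset of $\A$. We choose this subset so fine that Lemma~\ref{lem:glue} applies with $A_Q$, and $|w(x,A_Q)-w(x,A_\e)|\le\theta$. Then
\[
\begin{split}
E(f_\e;O)&\ge\sum_{Q\text{ good}}\int_Qw_{\e,\rho}(x,A_Q)\,dx-\theta|O|\\
&\ge\int_{O_1}\min\{w(x,A_\e),N\}\,dx-2\theta|O|-CN/M-o(1).
\end{split}
\]
Let $\e\to0$, then $M\to\infty$ and $\theta\to0$, and finally $N\to\infty$. We obtain
\[
\liminf_{\e\to0}E(f_\e;O)\ge\int_{O_1}\int w(x,A)\,d\fy_x(A)\,dx .
\]
By \eqref{eq:Wbounds}, $\fy$ has a finite $p$-th moment. Since $w(x,\cdot)$ is quasiconvex, Lemma~\ref{lem:jensen} yields \eqref{eq:locallb}.
\end{proof}

\begin{proposition}[Upper bound]
For every $f\in W^{1,p}(\M;\R^d)$ there are $f_\e\to f$ with $\limsup\E_\e(f_\e)\le\F(f)$.
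\end{proposition}

\begin{proof}
The upper $\Gamma$-limit is lower semicontinuous, and $\F$ is strongly continuous on $W^{1,p}$. We may therefore assume that $f$ is smooth on $\N$. Apply Lemma~\ref{lem:approx} in each $\mathcal O_i$. We obtain a map $b$, which is $C\sigma$-close to $f$ in $W^{1,\infty}$, and is affine with gradient in $\A$ on disjoint open cubes that fill $\M$ up to measure $C\sigma$.

Let $f_\e$ be the sum of $b$ and the functions given by Lemma~\ref{lem:recovery} for these cubes. Then $f_\e\to b$. A cell not contained in one of the cubes has energy $E_T(b)$, and is within distance $o(1)$ of their complement. By \eqref{eq:up} and \eqref{eq:mom}, such cells contribute at most $C_f\sigma^{1/2}+o(1)$. Hence $\limsup\E_\e(f_\e)\le\F(b)+C_f\sigma^{1/2}$. Let $\sigma\to0$ and use lower semicontinuity again.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:min}}

By Lemma~\ref{lem:compact} and Rellich's theorem, a sequence of bounded energy is precompact in measure, modulo constants, on every small interior cube. The constants for overlapping cubes have bounded differences. Since the interior of $\M$ is connected, one sequence of constants serves for all cubes. The statements about minima and minimizers are then the standard consequences of $\Gamma$-convergence.

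If $\min\F=0$, a minimizer satisfies $df\in\SO(\g,\euc)$ almost everywhere. Such a map is a smooth isometric immersion \cite{LP11,KMS19}, so $\g$ is flat. \qed

\section{Identification of the limit}\label{sec:ident}

\subsection{Crystalline bodies}

Let $d=2$, let $(\fa,\fb)$ be a measurable frame field, and put $\fc=-\fa-\fb$. We call the networks \emph{crystalline} with these axes if the following holds in each chart, for all $R,\eta>0$. Outside a set of points $x\in U$ of vanishing measure, the network coincides on $B(x,R\e)$ with a translate of the hexagonal triangulation with edges $\e\fa_x,\e\fb_x,\e\fc_x$, after each vertex is moved by at most $\eta\e$. This leaves room for dislocations and grain boundaries.

\begin{theorem}\label{thm:crystal}
If $\K_\e$ is tame and crystalline, the conclusion of Theorem~\ref{thm:main} holds for the whole family. The density $W$ is the fiberwise quasiconvex envelope $QW_0$ of
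\[
W_0(A)=\sum_{\fu=\fa,\fb,\fc}\frac{|\fu|}{|\fa|+|\fb|+|\fc|}\,\Phi\Big(\frac{|A\fu|}{|\fu|}\Big)+\Psi(\det A).
\]
On a disc, such networks exist for every smooth frame field.
\end{theorem}

\begin{proof}
Fix $x$, $A$ and $R$, and let $Q\ni x$ be a cube of side $R\e$ near which the network is $\eta$-close to the lattice. By Lemma~\ref{lem:simplex}, almost optimal competitors for $J_\e(A,Q)$ have gradients bounded in terms of $x$, $A$ and $R$. All lattice triangles have the same three edge directions. Hence, on bounded sets of gradients, the energy per unit coordinate area of each cell tends uniformly to $\sqrt{\det\g_x}\,W_0(x,\cdot)$ as $\eta,\e\to0$.

The affine interpolation of a competitor equals $Ax$ on $\partial Q$. By the definition of the envelope,
\[
J_\e(A,Q)/|Q|\ge\sqrt{\det\g_x}\,QW_0(x,A)-C_{x,A}/R-o(1).
\]
Interpolating an almost optimal smooth test function for $QW_0(x,A)$ gives the opposite inequality, up to an error that vanishes as $R\to\infty$. Dominated convergence yields \eqref{eq:micro}, and Proposition~\ref{prop:criterion} applies.

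For existence, extend the frame to a slightly larger disc. Choose global isothermal coordinates for the metric in which $\fa,\fb,\fc$ are unit vectors. In these coordinates, the frame at each point generates an equilateral lattice. Divide the plane into squares of side $\sqrt\e$. In each square, take the points of the lattice $\e(\Z\fa+\Z\fb)$, with the frame frozen at the center, that are at distance at least $\e$ from the boundary of the square. The resulting set is $c\e$-separated and $C\e$-dense, so its Delaunay triangles are uniformly regular. At distance greater than $C\e$ from the sides of the squares, they are the lattice triangles. Equip them with flat data.
\end{proof}

\begin{remark}
Consider the lattices of \cite{KM18}, continued slightly beyond $\M$. In affine coordinates for the connection they are straight, so they are crystalline and satisfy (T3) with $\B_\e=\emptyset$. After each bond weight is split between the adjacent triangles, their energy has the form \eqref{eq:ET}. Conditions (T1) and (T2) follow from the estimates in \cite[Section~3]{KM18}. For sequences of bounded energy, the affine extensions used there are bounded in $W^{1,2}$ modulo constants, so convergence in measure is equivalent to convergence in $L^2$. Thus Theorem~\ref{thm:crystal} contains \cite[Theorem~4.1]{KM18}.
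\end{remark}

\subsection{Amorphous bodies}

Let $d\ge2$ be arbitrary. Let $x_1,x_2,\dots$ be independent points of $\M$ with a continuous positive density $\varrho$, and put $\e=n^{-1/d}$. Fix a small $r_0>0$. A $(d+1)$-element subset of $\{x_1,\dots,x_n\}$ is a cell if it lies on the boundary of an open geodesic ball in $\M$, of radius at most $r_0$, that contains none of these $n$ points.

The rest lengths are the geodesic distances. The rest volume is the signed volume of the simplex with vertices $\exp_c^{-1}v_i$, where $c$ is the Riemannian center of mass of the $v_i$. Cells with $\nu=0$ are discarded. The weights are given by \eqref{eq:weights}.

To describe the limit, take the Delaunay triangulation of a unit-intensity Poisson process in $\R^d$, with flat data. Define $J(A,P)$ for a half-open parallelepiped $P$ in the same way as $J_\e(A,Q)$, and set
\[
\Wam(A)=\inf_P\frac{\EE J(A,P)}{|P|}.
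\]
The Poisson process and the family of parallelepipeds are rotation invariant, so
\begin{equation}\label{eq:iso}
\Wam(R_1AR_2)=\Wam(A)\qquad\text{for all }R_1,R_2\in\SO(d).
\end{equation}
Thus $\Wam$ defines a function on $T^*\M\otimes\R^d$, by evaluation in any oriented orthonormal basis.

\begin{theorem}\label{thm:amorphous}
Assume \eqref{eq:pot} with $s\le1$. Almost surely, the conclusions of Theorem~\ref{thm:main} and Proposition~\ref{prop:min} hold for the whole sequence of Delaunay networks, with $W=\Wam$. The function $\Wam$ is continuous, quasiconvex and isotropic, and satisfies \eqref{eq:Wbounds}.
\end{theorem}

\begin{proof}
\emph{Step 1: the Euclidean problem.} We use the subadditivity argument of \cite{DM86} to show that, for each parallelepiped $P$,
\begin{equation}\label{eq:ergodic}
J(A,RP)/|RP|\to\Wam(A)\quad\text{in }L^1(\PP)\text{ as }R\to\infty .
\end{equation}
By stationarity, $\EE\sum_{a_T\in O}|T|=|O|$, and hence $\EE E(Ax;O)\le C(1+|A|^p)|O|$. Fill $RP$, up to a boundary layer, with translates of another parallelepiped $P'$. By subadditivity and the ergodic theorem, $J(A,RP)/|RP|$ is bounded above by a quantity that converges in $L^1$ to $\EE J(A,P')/|P'|$. Since $P'$ is arbitrary, the positive part of $J(A,RP)/|RP|-\Wam(A)$ tends to zero in $L^1$. The expectation of this difference is non-negative, which proves \eqref{eq:ergodic}. Note also that $\Wam$ is upper semicontinuous, hence Borel.

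\emph{Step 2: reduction to a Poisson process.} Take $\N$ closed, and extend $\varrho$ to a continuous positive function on $\N$. For each $n$, add an independent Poisson process of intensity $n\varrho\,\Volume$ on $\N\setminus\M$. Let $\K_\e$ be the Delaunay network of all these points in $\N$. The point set is a Poisson process on $\N$, conditioned to have $n$ points in $\M$, and this event has probability at least $cn^{-1/2}$.

By the Borel--Cantelli lemma, we may therefore work with the unconditioned process and discard events of probability $O(n^{-2})$. One such event is the existence of an empty ball of radius $\e\log n$. So we may replace $r_0$ by $\e\log n$. The original network is then a subfamily $\K_\e^\M$ of the required kind. Condition (T1) holds because $s\le1$. Condition (T2) holds because $\exp_c^{-1}$ is affine up to second-order terms.

We use the following concentration bound. Let $0\le X_z\le n^{1/10}$ be indexed by $O(n)$ cubes of a grid whose mesh is a fixed multiple of $\e$. Suppose that $X_z$ depends only on the points within distance $\e\log^3n$ of its cube. Then for every $\theta>0$,
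\begin{equation}\label{eq:conc}
\PP\Big(\Big|\sum_z(X_z-\EE X_z)\Big|>\theta n\Big)=O(n^{-2}).
\end{equation}
To see this, split the indices into $O(\log^{3d}n)$ classes of independent variables, and apply Hoeffding's inequality to each class.

\emph{Step 3: the local limit.} Let $y_n\to y$ in a chart, and dilate by $1/\e$ about $y_n$. Let $\mathcal D_y$ be the Delaunay triangulation, for the scalar product $\g_y$, of a Poisson process of intensity $\varrho(y)\sqrt{\det\g_y}$. We claim that for each bounded set $Y$ there is a coupling under which, with probability tending to $1$, the same simplices of $\K_\e$ and of $\mathcal D_y$ meet $Y$.

On every bounded set, the total variation distance between the two point processes tends to zero. Small geodesic balls are convex in coordinates, so each cell lies in the closure of its empty ball. If a closed ball is large and meets $Y$, it contains a ball of any prescribed smaller radius that also meets $Y$. Hence, outside an event of arbitrarily small probability, only empty balls of bounded radius matter, and only finitely many points are involved.

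Fix these points. Almost surely they are in general position. The rescaled squared distance converges in $C^1_{\rm loc}$ to that of $\g_y$. Limits of empty balls are empty, so a tuple that is a cell for infinitely many $n$ belongs to $\mathcal D_y$. Conversely, the circumcenter of a simplex of $\mathcal D_y$ persists by the implicit function theorem. The ball remains empty, because no other point lies on its boundary. This proves the claim.

\emph{Step 4: tameness.} Cover a neighborhood of $\overline{U^*}$ by the closed cubes of the $L\e$-grid, which we call blocks. A block is \emph{good} if both of the following hold.
\begin{enumerate}
\item[(i)] Every geodesic ball of radius $c_0L\e$, centered within distance $C_0L\e$ of the block, contains a point of the process.
\item[(ii)] The cells within distance $L\e$ of the block are $(L,\kappa)$-regular, intersect only in common faces, and cover the block.
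\end{enumerate}
The constants $c_0,C_0$ depend only on $\g$. They are chosen so that (i) forces the cells in (ii) to have diameter at most $L\e$, and to be determined by the points within distance $CL\e$. Goodness is therefore a local event.

Condition (i) fails with probability at most $Ce^{-cL^d}$. By Step~3 and the compactness of the chart, we can choose $\kappa=\kappa(L)$ such that for large $n$, each block is bad with probability at most $\pi_L=Ce^{-cL^d}$. Let $\B_\e$ be the union of the bad blocks. A cell not contained in $\B_\e$ meets a good block, so the first part of (T3) holds.

Link two bad blocks if their distance is at most $8L\e$. Let $\Delta_z$ be the number of blocks in the cluster of $z$, with $\Delta_z=0$ if $z$ is good. There are at most $C^j$ linked sets of $j$ blocks containing $z$, and each contains at least $cj$ blocks with independent states. Hence
\[
\PP(\Delta_z\ge j)\le(C\pi_L^c)^j\qquad(j\ge1),
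\]
with $C,c$ independent of $L$. For bad $z$, let $S_z$ be $CL\Delta_z$ plus the number of points within distance $CL\Delta_z\e$ of $z$. For good $z$, let $S_z=0$. Each hole arises from a cluster, and $D_H\le S_z$ for every $z$ in that cluster.

Sum over the values of $\Delta_z$, using the Cauchy--Schwarz inequality and the moments of Poisson variables. For large $L$ and every $i\ge1$, this gives
\[
\EE S_z^i\le C_iL^{di}\pi_L^{c}.
\]
Given $m$, outside an event of probability $O(n^{-2})$ all blocks satisfy $\Delta_z\le\log^2n$ and $S_z^m\le n^{1/10}$. Apply \eqref{eq:conc} to $S_z^m$ multiplied by the indicator of these two conditions. Almost surely, for all rational cubes $Q$, and therefore for all cubes,
\[
\limsup_{n\to\infty}\ \e^d\sum_{H\cap Q\ne\emptyset}D_H^m\le C_mL^{dm}\pi_L^c\,|Q| .
\]
For large $L$ this gives \eqref{eq:T3}.

\emph{Step 5: box energies.} Write $\g_x=G_x^TG_x$ with $\det G_x>0$, and put
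\[
w(x,A)=\det G_x\ \Wam(AG_x^{-1}).
\]
Fix $A\in\A$ and $R=2^j$. The quantity $J_\e(A,Q)$ depends only on the points within distance $C\e\log n$ of $Q$. By \eqref{eq:conc}, the difference between the integral in \eqref{eq:micro} and its expectation tends to zero almost surely.

For fixed $x$, apply Step~3 at the corner of the cube $Q\ni x$ of the $R\e$-grid. Under the coupling, the box problems for $\K_\e$ and $\mathcal D_x$ involve the same finitely many simplices, and the data converge by (T2). The energies converge locally uniformly. They are equi-coercive, because every unconstrained vertex is joined to a constrained one by a chain of bonds of positive weight. Hence the minima converge. After a linear change of variables, we find that $w_{\e,R\e}(x,A)$ converges in law to
\[
\det G_x\ \frac{J(AG_x^{-1},RP_x)}{|RP_x|},\qquad P_x=\varrho(x)^{1/d}G_x[0,1)^d .
\]
Now \eqref{eq:ergodic} and dominated convergence give \eqref{eq:micro} almost surely. Thus $w$ is a limit density.

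It remains to check that $w$ coincides with its continuous extension from $\A$. Apply the above to a flat torus, with $\A$ containing any prescribed convergent sequence of matrices and its limit. Lemma~\ref{lem:w} then shows that $\Wam$ is continuous. The theorem follows from Proposition~\ref{prop:criterion} and \eqref{eq:iso}.
\end{proof}

\section{Discussion: the hypotheses}\label{sec:discussion}

\paragraph{Degenerate simplices}
Some restriction on degeneracy is necessary. In the Euclidean plane, consider the hexagonal lattices with axes $(1,0)$ and $(-1/2,h_\e)$, where $h_\e\to0$, equipped with flat data. They satisfy (T1) and (T2). All edge directions become horizontal, so the energy of the shear $(x_1,x_2)\mapsto(x_1+x_2,x_2)$ tends to zero, and \eqref{eq:basic} fails in the limit. We do not claim that (T3) is the weakest sufficient condition.

\paragraph{The volume term}
The condition $\Psi(-1)>0$ is also necessary, since otherwise reflections of a flat body cost no energy. The restriction $s\le1$ in Theorem~\ref{thm:amorphous} is used to verify (T1) on thin simplices. It is automatic when $p\le d$, and so for the quadratic growth considered in \cite{KM18}. We have not treated $1<s\le p/d$ on random networks, nor potentials that take the value $+\infty$.

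\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:simplex}
Let $T$ be an $(L,\kappa)$-regular cell, and let $A$ be the gradient of the affine interpolation of $u$ on $T$. Then $|T|\dist^p(A,\Sigma_{v_0})\le C(E_T(u)+o(1)|T|)$, uniformly as $\e\to0$.
\end{lemma}

\begin{proof}
Use an oriented $\g_{v_0}$-orthonormal basis, and let $\beta$ be the maximum of $\big||Ae|/|e|-1\big|$ over the edges $e$. By (T2) and \eqref{eq:pot}, $|T|\beta^p\le C(E_T(u)+o(1)|T|)$. A quadratic form is determined by its values on the edges, with bounds that are uniform over regular simplices. Hence $|A^TA-I|\le C(\beta+\beta^2)$, which implies $\dist(A,\mathrm O(d))\le C\beta$.

This suffices if $\det A\ge0$, or if $\beta$ exceeds a small fixed constant. In the remaining case, $A$ is bounded and $\det A$ is close to $-1$. Then $E_T(u)\ge c|T|$, because $\Psi(-1)>0$.
\end{proof}

\begin{lemma}\label{lem:approx}
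Let $f$ be smooth near the closure of a bounded open set $O\subset\R^d$, and let $\sigma>0$. There is a Lipschitz map $b$, equal to $f$ outside a compact subset of $O$, with $\|b-f\|_{W^{1,\infty}}\le\sigma$ and the following property. Near the closure of each of finitely many disjoint dyadic cubes, which fill $O$ up to measure $\sigma$, the map $b$ is affine with gradient in $\A$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. In each closed cube of side $r$ of a fine dyadic grid that is contained in $O$, choose an affine map with gradient in $\A$ that differs from $f$ by $O(r^2)$, and in gradient by $O(r)$. Interpolate between it and $f$ by a cut-off in a boundary layer of width $\eta r$. The error in $W^{1,\infty}$ is $O(r/\eta)$. Choose $\eta$ small and then $r$ small.
\end{proof}

The next lemma is a form of the multiscale Poincar\'e inequality; compare \cite{AKM19}.

\begin{lemma}\label{lem:poincare}
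Let $Q$ be a cube of side $\rho$, and let $P$ denote averaging over its dyadic subcubes of side $2^{-j}\rho$. For $\psi\in W^{1,q}(Q)$ with zero mean,
\[
\|\psi\|_q\le C\rho\big(2^{-j}\|\nabla\psi\|_q+\|P\nabla\psi\|_q\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi\in L^{q'}(Q)$ have zero mean. By Bogovski\u{\i}'s theorem there is $X\in W_0^{1,q'}(Q;\R^d)$ with $\operatorname{div}X=\varphi$ and $\|\nabla X\|_{q'}\le C\|\varphi\|_{q'}$. Then
\[
-\int\psi\varphi=\int\nabla\psi\cdot(X-PX)+\int P\nabla\psi\cdot X .
\]
Apply Poincar\'e's inequality to $X-PX$ on the subcubes, and to $X$ on $Q$.
\end{proof}

The last lemma is known; see \cite{Kri99}. We include the short proof.

\begin{lemma}\label{lem:jensen}
Let $O$ be a cube and $1<q<p$. Suppose that $z_j\rightharpoonup z$ in $W^{1,q}(O;\R^d)$, and that $\nabla z_j$ generates a Young measure $\fy$ with $\int_O\int|A|^p\,d\fy_x\,dx<\infty$. Then $z\in W^{1,p}$. Moreover, for almost every $x$, $\int h\,d\fy_x\ge h(\nabla z(x))$ for all quasiconvex $h\ge0$ of $p$-growth.
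\end{lemma}

\begin{proof}
The barycenter of $\fy$ is $\nabla z$, so $z\in W^{1,p}$. If $N_j\to\infty$ slowly, then $Z_j=\nabla z_j\,1_{\{|\nabla z_j|\le N_j\}}$ is bounded in $L^p$. Also $Z_j-\nabla z_j\to0$ in $L^t$ for $1<t<q$.

For $\chi\in C_c^\infty(O)$, let $Y_j$ be the Helmholtz projection of $\chi Z_j+z\otimes\nabla\chi$ onto gradients. The projection is bounded on $L^p$ and on $L^t$. Hence $Y_j$ is bounded in $L^p$, and $Y_j-\nabla(\chi z_j)\to0$ in $L^t$. In the interior of $\{\chi=1\}$, the measure $\fy$ is thus generated by gradients bounded in $L^p$. For such measures, the asserted inequality is the theorem of Kinderlehrer and Pedregal \cite{KP94}.
\end{proof}

\end{document}
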